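\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\bit}[1]{\langle{#1}\rangle}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\conc}{\mathbin{\|}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\head}{head}

\begin{document}

\title{From Expansion to Indifferentiability:\\ Optimal Domain Extension for Public Random Functions and Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Two questions arise when a random oracle is built from a public random function or permutation on $n$ bits:
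\begin{itemize}
\item How close to $2^n$ queries can an efficient construction withstand?
\item How many calls to the primitive does a given level of security require?
\end{itemize}
Maurer and Tessaro (CRYPTO 2007) reached $2^{(1-\varepsilon)n}$ queries with $\poly(n)$ calls. They obtained a constant number of calls only from non-explicit expander graphs.
We answer both questions up to constant factors. For every $\Delta$ between an absolute constant and $n/2$, we give an explicit, keyless construction that is indifferentiable from a random oracle up to $2^{n-\Delta}$ queries and makes $O(n/\Delta)$ calls per $n$ message bits. We also prove that $\Omega(n/\Delta)$ calls are necessary already for $2n$-bit messages.
The construction adapts the alternation between independence and expansion of Christiani, Pagh, and Thorup (STOC 2015) to tables that the adversary can read.
\end{abstract}

\section{Introduction}

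\emph{`The enemy knows the system being used.'} --- Claude Shannon.

\medskip

A cryptographic hash function is usually assembled from a small public component. We model the component as a random function or permutation $f$ on $n$ bits. The problem of \emph{domain extension} is to build from $f$ a function on longer inputs that behaves like a random oracle, even to an adversary who can query $f$. The standard formalization is indifferentiability~\cite{MRH04,CDMP05}.

Classical iterated constructions fail after about $2^{n/2}$ queries, when internal collisions appear, although $f$ holds enough randomness for about $2^n$ queries. Maurer and Tessaro~\cite{MT07} showed that $2^{(1-\varepsilon)n}$ queries can be tolerated for every fixed $\varepsilon>0$. Their construction calls $f$ on each neighbor of the message in a highly unbalanced expander. Explicit expanders give $\poly(n)$ calls, and a constant number of calls was shown possible only by a non-constructive argument. This left open whether an efficiently computable construction can reach this security with a constant number of calls. More generally, it left open the tradeoff between calls and security. We determine this tradeoff.

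\paragraph{Domain extension and expander graphs}
When $f$ is secret, domain extension is closely related to $k$-independent hashing from a small table. Siegel~\cite{Sie04} assigns to each key a set of table cells using an expander, and adds up their entries. Christiani, Pagh, and Thorup~\cite{CPT15} avoid the need for an explicit expander by letting the table generate one. They read the key one character at a time. Expansion on the prefixes of one length makes the sums of their entries independent, and these independent sums select expanding sets of cells for the prefixes of the next length.

\paragraph{Method}
We run this alternation on a public table. The sum of the entries read by a prefix determines the next cell, and each character adds only a constant number of cells. Since the adversary sees the table, the sums are no longer independent. What survives is that the \emph{last} query needed to evaluate a prefix randomizes its sum. We show that this much independence preserves expansion on the part of the prefix tree that the adversary can evaluate. A simulator can then follow that part of the tree and program each message at the moment it becomes computable.

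\subsection{Our contribution}

Table~\ref{tab:results} summarizes the results. The main one is Theorem~\ref{thm:main}, extended to messages of any length in Corollary~\ref{cor:long}. It hashes $\ell\ge n$ bits with $O(\ell/\Delta)$ calls, and a distinguisher with total query cost $q$ has advantage $O(q/2^{n-\Delta})$. The simulator makes at most one oracle query per query it receives. Two cases are of particular interest:
\begin{itemize}
\item[--] Security $2^{(1-\varepsilon)n}$ costs $O(1/\varepsilon)$ calls per $n$-bit block. To our knowledge, the best exponent previously achieved explicitly at constant rate was below $2/3$~\cite{LM24}.
\item[--] Security $\Omega(2^n)$ costs $O(1)$ calls per message bit. The adversary may then read a constant fraction of the table of $f$. We know of no earlier efficient construction with this security, at any rate.
\end{itemize}

\begin{table}[t]
\centering
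\renewcommand\arraystretch{1.35}
\caption{Indifferentiable hashing from an $n$-bit primitive}
\label{tab:results}
\small
\begin{tabular}{|c|c|c|c|}\hline
{\bf Reference} & {\bf Primitive} & {\bf Security in bits} & {\bf Calls}\\ \hline\hline
Sponge~\cite{BDPV08} & either & $(1/2-\varepsilon)n$ & $O(1/\varepsilon)$\\ \hline
Double sponge~\cite{LM24} & two permutations & $(2/3-\varepsilon)n$ & $O(1/\varepsilon)$\\ \hline
Explicit expanders~\cite{MT07} & function & $(1-\varepsilon)n$ & $\poly(n)$\\ \hline
Non-explicit expanders~\cite{MT07} & function & $(1-\varepsilon)n$ & $O_\varepsilon(1)$\\ \hline
Theorem~\ref{thm:simple} & either & $(1-\varepsilon)n$ & $O(1/\varepsilon)$\\ \hline
Theorem~\ref{thm:main} & either & $n-\Delta$ & $O(n/\Delta)$\\ \hline\hline
Lower bound, Theorem~\ref{thm:lower} & either & $n-\Delta$ & $\Omega(n/\Delta)$\\ \hline
\end{tabular}

\begin{minipage}{0.85\textwidth}
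\footnotesize\vspace{0.6em}
Table notes: Calls are counted for messages of $2n$ bits. ``Either'' means a random function or a random permutation with inverse queries. Here $\varepsilon>0$ is fixed, and $\Delta$ is any integer between an absolute constant and $n/2$.
\end{minipage}
\end{table}

Theorem~\ref{thm:lower} shows that the number of calls is optimal up to a constant factor, for every $\Delta$ in this range, when $2n\le\ell=O(n)$. For lengths up to $2^{n/4}$ it shows optimality whenever $\Delta\ge\log\ell$. Our constants are large, and we do not claim that the constructions are practical.

\paragraph{Applications}
An indifferentiable construction can replace the random oracle in any single-stage security game~\cite{MRH04,RSS11}. For example, Corollary~\ref{cor:long} compresses $3n$ bits to $2n$ bits with $t$ calls and collision security $2^{n-O(n/t)}$, for any $t$ between a constant and $n$. By Stam's bound~\cite{Sta08,SSY12}, collisions in every such function can be found with roughly $t2^{n-2n/(t+1)}$ queries. The loss of $\Theta(n/t)$ in the exponent of that bound is therefore attained by an explicit construction.

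\section{Background and overview}

To prove indifferentiability we must give a simulator that imitates $f$ consistently with a random oracle $R$. The simulator does not see the distinguisher's queries to $R$. It has to recognize each message $x$ that the distinguisher is about to evaluate while some values of $f$ needed for $x$ are still undefined. It then chooses these values so that the output is $R(x)$.

\paragraph{Expander hashing in public}
Maurer and Tessaro~\cite{MT07} use two layers. In the first, a message reads a set of cells chosen by an \emph{input-restricting} family of functions. This means that a small set of cells contains the cells of only few messages, and that these messages can be listed. The entries read in the first layer select the cells of a second layer, where the programming takes place. We keep this architecture, with two changes. First, the cells of the first layer are chosen adaptively, and input restriction is required only for sets of cells that an adversary can actually find. This is in the spirit of preimage awareness~\cite{DRS09}. Second, we select the second layer by an expander walk~\cite{AKS87}, which keeps every entry down to $O(n)$ bits.

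\paragraph{Explicit constructions}
A fixed first layer with a constant number of calls needs an expander with constant degree and polynomial imbalance. The unbalanced expanders of Guruswami, Umans, and Vadhan~\cite{GUV09} have degree $\poly(n)$ in our setting, while the constant-degree lossless expanders of Hsieh et al.~\cite{HLMRZ25} have constant imbalance. Related combinatorial objects underlie domain extension for message authentication codes~\cite{DS11}. We use only ordinary spectral expanders.

\paragraph{Walking down the prefix tree}
With a constant number of characters, a bound on multicollisions shows that a plain chain of lookups is a good first layer. With many characters this fails, because collisions multiply along the chain as in Joux's attack~\cite{Jou04}. In our main construction a prefix is a walk on a spectral expander whose vertices are table cells. Its steps are the symbols of a convolutional code, keyed by the sum of the entries read so far. Two prefixes that meet in a cell then soon separate. The simulator explores the prefix tree much like the splitting decoders of group testing~\cite{CN20}. The difference is that the randomness defining the tree is stored in the cells being queried.

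\section{Our constructions}

We first prove one lemma for each direction of the alternation. We then give two constructions and the lower bound. Throughout, $n$ exceeds a suitable absolute constant, and logarithms are binary.

\subsection{Model of computation}\label{sec:model}

Write $\bit{k}=\{0,1\}^k$. The primitive $f:\bit n\to\bit n$ is either a uniformly random function or a uniformly random permutation. In the second case inverse queries are allowed. All results hold in both cases. A \emph{construction} $C^f$ is a deterministic oracle algorithm. It is \emph{explicit} if it runs in polynomial time without key or advice. Distinguishers are classical and computationally unbounded.

Our simulators keep a partial table $\tau$ of $f$. To \emph{sample} a new value means to draw it from its conditional distribution given $f\supseteq\tau$, and to add it to $\tau$.

We arrange $f$ into two tables. Let $w$ be a sufficiently large absolute constant, and let $m$ be the largest even integer with $2^{n-m}\ge32w^2$. Thus $m=n-O(1)$.
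\begin{itemize}
\item[--] The \emph{main table} has cells $\{0,1\}\times\bit m$. Each cell owns $4w$ inputs of $f$. Its \emph{entry} consists of $w$ words of $n$ bits, each the exclusive-or of the values of $f$ on four of these inputs.
\item[--] The \emph{output table} consists of $2^m$ further inputs of $f$.
\end{itemize}
No input is used twice. Reading a cell takes $O(1)$ calls.

\subsection{Notation and definitions}

\begin{definition}[\cite{MRH04,CDMP05}]
Let $R$ be a random function with the same domain and range as $C$, and let $S$ be a stateful randomized simulator. The \emph{advantage} of a distinguisher $\D$ is
\[
\bigl|\Pr[\D^{C^f,f}=1]-\Pr[\D^{R,S^R}=1]\bigr|.
\]
A query to the second oracle costs $1$. A query to the first costs the maximum number of calls that $C$ makes on inputs of that length. We say that $\D$ has \emph{cost} $q$ if its total cost never exceeds $q$.
\end{definition}

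A random variable is \emph{nearly uniform} if every value has between half and twice the probability that it has under the uniform distribution. The next definition is our notion of expansion.

\begin{definition}
A \emph{scheme} for $\bit\ell$ is a deterministic polynomial-time algorithm that, on input $x\in\bit\ell$, adaptively reads a nonempty set $\Gamma(x)$ of cells of the main table.

In a \emph{$q$-experiment}, at most $q$ distinct cells are \emph{opened} one at a time, by an arbitrary randomized adaptive rule. The entry of each is nearly uniform conditioned on everything before, including the choice of the cell. A message $x$ is \emph{covered} once all cells of $\Gamma(x)$ are open.

A \emph{tracker} is a deterministic algorithm that is given each opened cell and the part of its entry that the scheme uses. After each opening it either gives up or lists the newly covered messages. It has \emph{yield} $\gamma$ if it lists at most $\gamma j$ messages during the first $j$ openings, for every $j$. It has \emph{error} $\err(q)$ if it gives up with probability at most $\err(q)$ in every $q$-experiment.
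\end{definition}

For a key $(\alpha,\beta)\in\mathrm{GF}(2^k)^2$ and $r\le k$, let $h_r((\alpha,\beta),x)$ be the first $r$ bits of $\alpha x+\beta$. This function is additive in the key. For a uniform key, its values at two distinct points are independent and uniform. We write $\conc$ for concatenation.

\begin{lemma}[Gabber and Galil~\cite{GG81}, Ajtai, Koml\'os, and Szemer\'edi~\cite{AKS87}]\label{lem:graph}
For even $k$ and $r\ge1$ there is a $2^{18r}$-regular undirected multigraph $G_{k,r}$ on $\bit k$, with neighbors computable in time $\poly(k,r)$, that has the following properties.
\begin{itemize}
\item[--] Its random walk matrix $M$ satisfies $\|\Pi'M^g\Pi\|\le2^{1-r}$ for all $g\ge1$ and all coordinate projections $\Pi,\Pi'$ onto sets of density at most $2^{-r}$.
\item[--] A random walk from a uniform vertex lies in prescribed sets of density at most $2^{-r}$ at $p$ prescribed distinct times with probability at most $2^{(1-r)p}$.
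\end{itemize}
\end{lemma}
\begin{proof}
The $8$-regular Margulis--Gabber--Galil graph on $\mathbb Z_{2^{k/2}}^2$ has nontrivial eigenvalues at most $5\sqrt2$ in absolute value~\cite[Theorem~8.2]{HLW06}. Take its $6r$th power. Then $M^g$ is within $2^{-r}$ in norm of the averaging matrix $J$, and $\|\Pi'J\Pi\|\le2^{-r}$. This proves the first property. The second follows by multiplying these bounds along the walk.
\end{proof}

The next lemma is all that we need to know about permutations.

\begin{lemma}\label{lem:lazy}
\begin{itemize}
\item[(a)] Suppose that at most one input of a cell is defined in $\tau$, and $|\tau|+4w\le2^n/(16w)$. Sampling the remaining inputs gives a nearly uniform entry.
\item[(b)] Suppose that $s\ge1$, $|\tau|\le2^{n-s-1}$, and $2+3n/s\le r\le40n$. For every $z\in\bit n$, the sampled values at $r$ undefined inputs have exclusive-or $z$ with probability at least $(1-2r^4/4^n)2^{-n}$. They can be drawn conditioned on this event by rejection sampling, with acceptance probability at least $1/2$.
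\end{itemize}
\end{lemma}
\begin{proof}
For a function both claims are immediate. For a permutation let $U$ be the set of unused values.

(a) Put $\delta=1/(16w)$, and condition on everything before the last three draws for a word. These have a given sum with probability at most $1/(|U|-2)\le2^{-n}/(1-\delta)$. Of the $4^n$ triples with that sum, at most $3\delta4^n$ leave $U$, and at most $3\cdot2^n\le\delta4^n$ repeat a value. So the probability is at least $(1-4\delta)2^{-n}$. Multiplying over the $w$ words proves the claim.

(b) First draw $r$ values from $U$ independently. Every nontrivial character has mean at most $2^{-s}$ in absolute value on $U$. By Fourier inversion, a sum of $r$ or of $r-2$ draws equals $z$ with probability $(1\pm\xi)2^{-n}$, where $\xi=4^{-n}$. Put $\beta=\binom r2/|U|\le r^2/2^n$. Two equal draws cancel, so
\[
p:=\Pr[\text{the sum is $z$ and all draws are distinct}]\ge(1-\xi-\beta(1+\xi))2^{-n}\ge(1-\beta-2\xi)2^{-n}.
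\]
The draws are distinct with probability at most $e^{-\beta}\le1/(1+\beta)$. Conditioning on distinctness gives probability at least $(1-\beta^2-4\xi)2^{-n}$, as required. To sample, draw $r-1$ values from $U$, solve for the last, and accept if all are distinct and in $U$. This accepts with probability $|U|p\ge1/2$.
\end{proof}

\subsection{From expansion to indifferentiability}

From now on $s\le n$ is a positive integer, and $d$ is the least power of two with $d\ge20n/s$.

\begin{lemma}\label{lem:indiff}
Let $\ell\le4n$. Suppose that a scheme for $\bit\ell$ reads at most $t$ cells, uses $O(n)$ bits of each entry, and has a tracker with yield $\gamma$ and error $\err(\cdot)$. Then there are an explicit construction $C:\bit\ell\to\bit n$ and a simulator with the following properties:
\begin{itemize}
\item[--] $C$ makes $O(t+d)$ calls.
\item[--] On its first $j$ queries the simulator makes at most $\gamma j$ queries to $R$. It uses time $(1+\gamma)j\poly(n)$ in addition to that of the tracker.
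\item[--] If $(2+\gamma d)q\le2^{m-s-3}$, every distinguisher of cost $q$ has advantage at most
\[
\err(q)+2\gamma qd^4/4^n+2^{-n}.
\]
\end{itemize}
\end{lemma}
\begin{proof}
Split the output table into $d$ parts $Z_1,\dots,Z_d:\bit{m'}\to\bit n$, where $m'=m-\log d$. In each entry reserve a \emph{seed} that the scheme does not use. The seed of cell $a$ consists of a start vertex and $d-1$ edge labels in $G_{8n,s+3}$, which takes $O(n)$ bits. It describes a walk $\omega_1(a),\dots,\omega_d(a)$, whose vertices we read as keys over $\mathrm{GF}(2^{4n})$. Define
\begin{equation}\label{eq:output}
b_i(x)=\bigoplus_{a\in\Gamma(x)}h_{m'}(\omega_i(a),x),
\qquad
C(x)=\bigoplus_{i=1}^dZ_i(b_i(x)).
\end{equation}
Since $\Gamma(x)$ is a set, a cell that is read twice contributes once.

\emph{The simulator.}
If the answer to a forward or inverse query is in $\tau$, the simulator returns it. Otherwise it samples the answer. If the newly defined input belongs to a cell, then before returning it opens that cell by sampling the other inputs, and runs the tracker. It then \emph{programs} the listed messages one by one. To program $x$, it queries $R(x)$ and samples the undefined values among $Z_1(b_1(x)),\dots,Z_d(b_d(x))$ conditioned on $C(x)=R(x)$. It gives up if fewer than $d/4$ of them are undefined, or if the tracker gives up. After giving up it answers arbitrarily.

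We may assume that $\D$ is deterministic. After $\D$ has chosen its output, we let it evaluate $C$ through the second oracle on every message that it sent to the first. It then makes at most $q$ queries to the second oracle in total. Hence
\[
|\tau|\le(4w+\gamma d)q\le2w\cdot2^{m-s-3}\le2^{n-s-3}/(16w).
\]
Also $d/4\ge2+3n/s$ and $d\le40n$. So both parts of Lemma~\ref{lem:lazy} apply throughout.

\emph{The simulator rarely gives up.}
By Lemma~\ref{lem:lazy}(a), the openings form a $q$-experiment. The tracker therefore gives up with probability at most $\err(q)$.

Now consider the opening of a cell $a$, and suppose first that its entry is exactly uniform. Condition on everything up to this point except the seed of $a$. This fixes the list $X$ of newly covered messages. Each $x\in X$ has $a\in\Gamma(x)$, so $b_i(x)$ equals $h_{m'}(\omega_i(a),x)$ plus a fixed offset.

Choose $d/2$ indices $i$ for which at most $2q/d$ values of $Z_i$ were defined directly by queries. Fix $x\in X$. Call such an index \emph{bad} if $Z_i(b_i(x))$ is already defined, or if $b_i(x)=b_i(x')$ for another $x'\in X$. This event depends only on $\omega_i(a)$. Each programmed message defines at most one value of $Z_i$. By pairwise independence, the keys that make $i$ bad have density at most
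\[
(2q/d+\gamma q)/2^{m'}=(2+\gamma d)q/2^m\le2^{-s-3}.
\]
The simulator can give up on $x$ only if at least $d/4$ of the chosen indices are bad. By Lemma~\ref{lem:graph} this has probability at most $2^{d/2}2^{-(s+2)d/4}\le2^{-5n}$. A nearly uniform entry at most doubles the probability that some $x\in X$ fails. Summing over the openings gives at most $2\gamma q^2\,2^{-5n}\le2^{1-3n}$.

\emph{Comparison with the real world.}
We use the randomness mapping argument of Holenstein, K\"unzler, and Tessaro~\cite{HKT11}. A \emph{run} records all values sampled by the simulator and all values of $R$ that either party queries. It is \emph{good} if the simulator does not give up.

Consider a good run with final table $\tau$. Every $x$ on which $R$ was queried is covered at the end. So it was programmed exactly once, and $C^\tau(x)=R(x)$. Let $p_x$ be the probability of the event conditioned on when $x$ was programmed. Multiplying the probabilities of all random choices gives
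\[
\Pr[\text{run}]=\Pr[f\supseteq\tau]\prod_x\frac{2^{-n}}{p_x}.
\]
There are at most $\gamma q$ factors. By Lemma~\ref{lem:lazy}(b),
\[
\Pr[f\supseteq\tau]\ge(1-2\gamma qd^4/4^n)\Pr[\text{run}].
\]

Given any $f\supseteq\tau$, run $\D$ against $C^f$ and a copy of the simulator that takes all its values from $f$. By induction on the steps, this reproduces the run. Hence the events $f\supseteq\tau$ for different good runs are disjoint. On each of them, $\D$ has the same output in the real world as in the run. Summing over the good runs with a given output bounds the advantage by the probability of giving up plus $2\gamma qd^4/4^n$.

Finally, all sampling is done by rejection with acceptance probability at least $1/2$. Cutting off each loop after $4n$ trials gives a worst-case time bound and adds at most $2^{-2n}$ to the advantage. Since $2^{1-3n}+2^{-2n}\le2^{-n}$, the lemma follows.
\end{proof}

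\subsection{From independence to expansion}\label{sec:walk}

View a message $x\in\bit\ell$ as $c=\lceil\ell/s\rceil$ characters from $\bit s$. Append $d$ zero characters to get a string $\bar x$ of length $c'=c+d$. The prefixes of these padded messages form a tree, and ``string'' will mean a node of this tree. A string has at most $2^s$ children. The parent of $P$ is denoted $P^-$.

Identify the cells $\{0\}\times\bit m$, called \emph{walk cells}, with the vertices of $G_{m,s+6}$. Put $e=18(s+6)$. Identify the edge labels with $\F=\mathrm{GF}(2^e)$, and embed the characters in $\F$. The entry of a walk cell $v$ contains a \emph{walk key} $F(v)\in\F^{2c'}$, which has $O(n)$ bits when $\ell\le4n$. For a nonempty string $P=(p_1,\dots,p_i)$ let
\[
\varphi(P)=(\mathbf e_i\,;\ p_i,p_{i-1},\dots,p_1,0,\dots,0)\in\F^{c'}\times\F^{c'},
\]
where $\mathbf e_i$ is the $i$th unit vector.

Each string $P$ gets an \emph{address} $a(P)$, which is a walk cell. Let $A(P)$ be the set of addresses of all prefixes of $P$, including the empty string and $P$. The empty string has address $0^m$, and recursively
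\begin{equation}\label{eq:walk}
a(P)=\text{the neighbor of $a(P^-)$ with label }\ \varphi(P)\cdot\sum_{v\in A(P^-)}F(v).
\end{equation}
This is our version of the recursion in~\cite{CPT15}: a tabulation sum over the cells of a prefix selects the cell of its extension. We say that $P$ is \emph{reached} when all cells of $A(P)$ are open.

\begin{lemma}\label{lem:walk}
Let $1\le q\le2^{m-e-s-7}$. In every $q$-experiment, the final number $Y$ of reached strings satisfies $\E[Y^2]\le(2^{s+2}q)^2$.
\end{lemma}
\begin{proof}
We first show that for any two strings $P,P'$, the vectors $\varphi(V)$ are linearly independent as $V$ ranges over the nonempty strings that are a prefix of $P$ or of $P'$. This is the familiar pairwise independence of random convolutional codes~\cite{Gal68}. Let $P_i,P_i'$ be the prefixes of length $i$. By considering first halves, any linear dependency is a dependency among the differences $\varphi(P_i)-\varphi(P_i')$ with $P_i\ne P_i'$. If the strings first differ at position $k$, the second half of this difference has its last nonzero entry at position $i-k+1$. These positions are distinct, so the dependency is trivial.

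\emph{The potential.}
Call a string \emph{exposed} if it is empty or its parent is reached. Its address is then determined by the open entries. Let $L(v)$ be the number of exposed strings with address $v$, and put
\[
N=\sum_vL(v),\qquad\Phi=\sum_vL(v)^2.
\]
A \emph{collision} is an ordered pair of distinct exposed strings with the same address. There are $\Phi-N$ collisions.

Every exposed address is $0^m$ or a neighbor of an open walk cell. These vertices have density at most $(1+2^eq)/2^m\le2^{-s-6}$. Let $B$ be the random walk matrix with the rows and columns of all other vertices set to zero. It is symmetric, and $\|B\|\le\theta:=2^{-s-5}$ by Lemma~\ref{lem:graph}. The entries of $L$ and $B$ never decrease during the experiment. Put
\[
\rho=\sum_{g\ge1}(2^s\theta)^g=\frac1{31},\qquad\eta=2\rho+\rho^2<\frac1{15}.
\]

\emph{One opening.}
Suppose that the walk cell $u$ is opened, and for now let its entry be exactly uniform. Take $L$ before the opening and $B$ after it. Neither depends on the entry. Let $W$ be the set of the $L(u)$ exposed strings with address $u$. Every newly exposed string is a proper descendant of exactly one member of $W$, namely its shortest prefix with address $u$.

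To define the addresses of all strings, fill the cells that remain closed with zeros. This does not affect which strings are exposed, or their addresses. For a proper descendant $V$ of a member of $W$, the label in~\eqref{eq:walk} is
\[
\varphi(V)\cdot F(u)\ +\ \varphi(V)\cdot\sum_{v\in A(V^-)\setminus\{u\}}F(v).
\]
Consider the union of any two downward paths from $W$. On this union the first terms are independent and uniform, by linear independence. Each second term is a function of the earlier labels on its path. Hence the labels on the union are also independent and uniform. The addresses along the two paths are thus random walks from $u$, which are independent once the paths have separated.

In particular, a string at depth $g$ below $W$ becomes exposed with address $v$ with probability at most $B^g(u,v)$. We bound the expected number of new collisions of three kinds.
\begin{itemize}
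\item[(i)] \emph{One string was already exposed.} There are at most $L(u)2^{sg}$ strings at depth $g$ below $W$. The contribution is at most $2L(u)\sum_{g\ge1}2^{sg}(B^gL)(u)$.

\item[(ii)] \emph{Both strings are newly exposed, and their longest common prefix is not.} Their paths below $W$ are disjoint. At depths $g,g'\ge1$ they collide with probability at most
\[
\sum_vB^g(u,v)B^{g'}(u,v)=B^{g+g'}(u,u)\le\theta^{g+g'}.
\]
The contribution is at most $\rho^2L(u)^2$.

\item[(iii)] \emph{Both strings and their longest common prefix $V$ are newly exposed.} Condition on the labels down to $V$, which determine whether $V$ is exposed. Strings at depths $g,g'\ge0$ below $V$, not both zero, then collide with probability at most $\theta^{g+g'}$. The contribution is at most $((1+\rho)^2-1)\nu=\eta\nu$, where $\nu$ is the expected number of newly exposed strings.
\end{itemize}

\emph{Summing over the openings.}
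Each cell is opened at most once. By monotonicity, on every outcome of the experiment the bounds in (i) and (ii) add up to at most
\[
2\sum_{g\ge1}2^{sg}L^{\mathsf T}B^gL+\rho^2\Phi\le\eta\Phi,
\]
where $L$, $B$, and $\Phi$ now have their final values. For a nearly uniform entry, the expected number of new collisions is at most twice the bound above, and $\nu$ is at most twice the true expected increase of $N$. Therefore
\[
\E[\Phi-N]\le2\eta\,\E[\Phi]+4\eta\,\E[N].
\]
The tree is finite, so we can rearrange this to $\E[\Phi]\le2\,\E[N]$.

Finally, $Y$ is the sum of $L$ over at most $q$ open cells, so $Y^2\le q\Phi$. Also $N\le1+2^sY$. Hence $y=\sqrt{\E[Y^2]}$ satisfies $y^2\le2q(1+2^sy)$, which gives $y\le2^{s+2}q$.
\end{proof}

\subsection{A simple construction}

When the number of characters is constant, a plain chain can replace the walk.

\begin{theorem}\label{thm:simple}
Fix $\varepsilon\in(0,1)$. For all sufficiently large $n$ and all $\ell\le4n$, there are an explicit construction $C:\bit\ell\to\bit n$ and a simulator with the following properties:
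\begin{itemize}
\item[--] $C$ makes $O(1/\varepsilon)$ calls.
\item[--] On its first $j$ queries the simulator makes $O_\varepsilon(j)$ queries and uses time $O_\varepsilon(j)\poly(n)$.
\item[--] Every distinguisher of cost $q\le2^{(1-\varepsilon)n}$ has advantage at most $3\cdot2^{-n}$.
\end{itemize}
\end{theorem}
\begin{proof}
Set $s=\lceil\varepsilon n/3\rceil$ and $\mu=\lceil2n/s\rceil$. Split $x$ into characters $x_1,\dots,x_c$. Starting from $v_0=0^{m-s}$, the scheme reads the cell $(0,v_{i-1}\conc x_i)$ and lets $v_i$ be the first $m-s$ bits of its entry.

The tracker gives up if $\mu+1$ open cells agree on these bits. Since $q\le2^{m-2s-1}$, this has probability at most $q(q2^{1+s-m})^\mu\le2^{n-s\mu}\le2^{-n}$. Otherwise, a chain of open cells can be extended backwards in at most $\mu$ ways at each step. A chain determines its characters. So after $j$ openings, at most $j\mu^c$ prefixes of each positive length have all their cells open. The tracker stores these prefixes in a dictionary indexed by $v_i$, and extends them as cells are opened. Its yield is $\gamma=\mu^c=O_\varepsilon(1)$.

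Both $c$ and $d$ are $O(1/\varepsilon)$. For large $n$, Lemma~\ref{lem:indiff} applies and each of its three terms is at most $2^{-n}$.
\end{proof}

\subsection{An improvement for security close to $2^n$}

The yield $\mu^c$ is too large when $s$ is small. We now use the walk instead. Lemma~\ref{lem:walk} controls only a moment of the number of reached strings, so we add one more cell per character. These cells tell the simulator which reached strings it must follow, and give it a worst-case running time.

\begin{theorem}\label{thm:main}
There is an absolute constant $c_0$ such that, for all integers $c_0\le\Delta\le n/2$ and $\ell\le4n$, there are an explicit construction $C:\bit\ell\to\bit n$ and a simulator with the following properties:
\begin{itemize}
\item[--] $C$ makes $O(n/\Delta)$ calls.
\item[--] On its first $j$ queries the simulator makes at most $j$ queries and uses time $j\poly(n)$.
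\item[--] Every distinguisher of cost $q$ has advantage at most $q/2^{n-\Delta}$.
\end{itemize}
\end{theorem}
\begin{proof}
Choose the constant $c_0\ge135+(n-m)$ and set $s=\lfloor\Delta/c_0\rfloor$. We may assume $1\le q<2^{n-\Delta}$. Then $q\le2^{m-19s-116}=2^{m-e-s-8}$.

\emph{The scheme.}
Use the tree and addresses of Section~\ref{sec:walk}. Encode strings injectively in $\mathrm{GF}(2^{c's+1})$ by appending a one and then zeros. Let the entry of each walk cell $v$ also contain a key $F'(v)$ over this field. Define
\[
\head(P)=\bigoplus_{v\in A(P)}h_{m-s}(F'(v),P).
\]
The \emph{check cell} of a nonempty string $P$ with last character $z$ is $(1,\head(P^-)\conc z)$. The set $\Gamma(x)$ consists of $A(\bar x)$ and the check cells of all nonempty prefixes of $\bar x$. The scheme ignores the entries of check cells, but their seeds enter~\eqref{eq:output}. It reads at most $2c'+1=O(n/s)$ cells. It uses $O(n)$ bits of each entry, with a constant that does not depend on $s$ or $c_0$.

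\emph{Few matches.}
A \emph{match} is a pair $(P,z)$ such that $P$ is reached and the cell $(1,\head(P)\conc z)$ is open. Consider a $k$-experiment with $k\le2q$, so that Lemma~\ref{lem:walk} applies. Let $T$ be the number of unordered pairs of reached strings with equal heads. If $r$ reached strings share a head, each open cell with that head gives $r\le1+\binom r2$ matches. There are at most $2^s$ such cells. The total number of matches is therefore at most $k+2^sT$.

Suppose that a walk cell $u$ is opened with a uniform entry. Conditioning on $F(u)$ fixes the newly reached strings. The head of each such $P$ is $h_{m-s}(F'(u),P)$ plus a fixed offset, and the older heads are fixed. So every new pair of reached strings has equal heads with probability $2^{s-m}$. Passing to nearly uniform entries costs a factor of two for the pairs with equal heads, and another for the number of new pairs. By Lemma~\ref{lem:walk},
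\[
\E[T]\le4\cdot2^{s-m}\,\E[Y^2]/2\le2^{3s+5-m}k^2.
\]
By Markov's inequality, there are more than $2k$ matches with probability at most $2^{4s+5-m}k$. Apply this to the first $k$ openings of a $q$-experiment, for each power of two $k<2q$. Except with probability $2^{4s+7-m}q$, there are at most $4j$ matches after $j$ openings, simultaneously for all $j\le q$.

\emph{The tracker.}
Call a string \emph{complete} if it is reached and the check cells of all its nonempty prefixes are open. A message $x$ is covered exactly when $\bar x$ is complete. The empty string is complete once its address is open. A child $Pz$ is complete exactly when $P$ is complete, $(P,z)$ is a match, and $a(Pz)$ is open.

The tracker keeps the complete strings and the open cells of $\{1\}\times\bit m$ in dictionaries indexed by head. It thus finds each match $(P,z)$ with $P$ complete when it arises. If $Pz$ is in the tree, it computes $a(Pz)$. It marks $Pz$ complete if that cell is open, and otherwise puts $Pz$ on a waiting list for that cell. This takes $\poly(n)$ time per match and per opening.

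The tracker gives up as soon as it has found more than $4j$ matches within $j$ openings. Its error is therefore at most $2^{4s+7-m}q$, and its time is $j\poly(n)$. Each covered message has more than $d$ prefixes of length at least $c$. These belong to no other message, and each accounts for a different match. Hence the yield is $\gamma=4/d\le1$.

Since $(2+\gamma d)q=6q\le2^{m-s-3}$, Lemma~\ref{lem:indiff} applies. It gives $O(n/s)=O(n/\Delta)$ calls and advantage at most
\[
2^{4s+7-m}q+2qd^4/4^n+2^{-n}\le2^{4s+8-m}q\le q/2^{n-\Delta}.\qedhere
\]
\end{proof}

We can now afford a chaining value of $2n$ bits. Long messages are then handled by the iteration of Coron et al.~\cite{CDMP05}, whose short analysis we include.

\begin{corollary}\label{cor:long}
For all integers $c_0\le\Delta\le n/2$, there are an explicit construction $H:\{0,1\}^*\to\bit{2n}$ and a simulator with the following properties:
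\begin{itemize}
\item[--] On an $\ell$-bit message, $H$ makes $O((\ell+n)/\Delta)$ calls.
\item[--] On its first $j$ queries the simulator makes at most $j$ queries. It uses time $j\poly(n)$ plus the time to write them down.
\item[--] Every distinguisher of cost $q$ has advantage at most $2q/2^{n-\Delta}$.
\end{itemize}
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} with input length $3n+2$. Two evaluations give a function $G:\bit1\times\bit{2n}\times\bit n\to\bit{2n}$. Pad the message injectively into $n$-bit blocks $x_1,\dots,x_k$, and set
\[
y_0=0^{2n},\qquad y_i=G(0,y_{i-1},x_i),\qquad H(x)=G(1,y_k,0^n).
\]
Assume $q\le2^{n-\Delta}$. At a loss of $q/2^{n-\Delta}$, replace $G$ by a random function and $f$ by the simulator of Theorem~\ref{thm:main}. The distinguisher and this simulator together have cost at most $q$, measured in calls to $G$.

It remains to simulate $G$. A new query $(1,y,0^n)$ is answered by $R(x)$ if earlier queries form a chain from $y_0$ to $y$ that spells the padding of $x$. All other new queries are answered uniformly. The simulator gives up if a new answer to a query $(0,\cdot,\cdot)$ equals $y_0$, an earlier answer, or the chaining input of any query so far. This has probability at most $2q^2/4^n\le q/2^{n-\Delta}$.

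If it does not give up, each value ends at most one chain from $y_0$, and each such chain is queried in order and before its final query. Every evaluated message is therefore programmed exactly once. The comparison of runs in the proof of Lemma~\ref{lem:indiff} now applies, with $\Pr[\text{run}]=\Pr[G\supseteq\tau]$ for every good run.
\end{proof}

\subsection{A matching lower bound}

The first attack below is the greedy attack of Rogaway and Steinberger~\cite{RS08}. It loses a term $\log t$, which matters when $\Delta$ is small. The second avoids this loss by sampling cells, in the spirit of Siegel's lower bound~\cite{Sie04}.

\begin{theorem}\label{thm:lower}
Let $1\le\Delta\le n/2$ and $2n\le\ell\le2^{n/4}$ be integers. Let $C:\bit\ell\to\bit n$ make at most $t$ calls. Suppose that for some simulator, of unbounded complexity, every distinguisher of cost $q=2^{n-\Delta}$ has advantage at most $1/4$. Then
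\[
t=\Omega\Bigl(\frac n\Delta+\frac{\ell}{\Delta+\log\ell}\Bigr).
\]
\end{theorem}
\begin{proof}
We may assume that $t\le\ell$ and that $C$ always makes exactly $t$ calls. There are at most $2^{n+1}$ possible queries to the primitive. Call a message \emph{determined} if $C$ can be evaluated on it from the answers received so far.

Consider a distinguisher that makes at most $q/2$ primitive queries and rejects if fewer than $K=16q$ messages are determined. Otherwise it picks one of the first $K$ determined messages at random, and accepts if the first oracle returns the predicted value. In the real world this last test always succeeds.

In the ideal world, fix the coins used to choose the primitive queries. There are at most $2^{nq/2}$ sequences of answers, and hence at most that many lists of $K$ predictions. The probability that $R$ agrees with at least a quarter of some list is at most $2^{nq/2}2^K2^{-nK/4}\le2^{-n}$. So the distinguisher accepts with probability at most $1/4+2^{-n}$. It follows that, in the real world, no strategy with $q/2$ queries determines $K$ messages with probability $3/4$ or more.

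\emph{Greedy queries.}
Start with all messages. In each of $t$ rounds, ask the $\lfloor q/2t\rfloor$ most common next queries of the remaining messages, and discard the messages whose next query is not among them. Each round keeps at least a fraction $2^{-\Delta-3}/t$. Thus $2^\ell(2^{-\Delta-3}/t)^t<K$. This gives $t(\Delta+3+\log\ell)>\ell-n-3$.

\emph{Random queries.}
Suppose that $t(\Delta+7)\le n/8$. First evaluate $C$ on $k=\lfloor q/4t\rfloor$ independent random messages. Then ask each possible query independently with probability $\delta=2^{-\Delta-7}$. The second phase selects more than $q/4$ queries with probability at most $1/16$, and we count this as a failure.

Fix $f$, and let $p_a$ be the fraction of messages whose evaluation makes query $a$. Then $\sum_ap_a\le t$. Let $Z$ be the fraction of messages determined after both phases. Given the first phase, $\E[Z]\ge\delta^t$. Two messages that share no unasked query are determined independently. So the conditional variance of $Z$ is at most the sum of $p_a^2$ over the queries not asked in the first phase. This sum has expectation $\sum_ap_a^2(1-p_a)^k\le t/k$. By Chebyshev's inequality,
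\[
\Pr[Z<\delta^t/2]\le\frac{4t}{k\delta^{2t}}\le32t^2\,2^{-n/4}\le\frac1{16}.
\]
With probability at least $7/8$, we thus determine at least $2^{\ell-n/8-1}\ge K$ messages within the budget. This is a contradiction, so $t>n/(8(\Delta+7))$.
\end{proof}

\section{Conclusion}

Doubling the domain of a public random function or permutation, with security $2^{n-\Delta}$, takes $\Theta(n/\Delta)$ calls for every $\Delta$ between an absolute constant and $n/2$. The upper bound is explicit and has an efficient simulator. For long messages and $\Delta=o(\log\ell)$, our upper and lower bounds may still differ by more than a constant factor. It also remains open to make the constants practical, and to prove security against quantum queries.

\end{document}
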